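\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{subclaim}{Subclaim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sg}{Sg}
\newcommand{\bs}[1]{\mathbf{#1}}

\begin{document}

\title{Quadratic dimension suffices for cube terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.\ Kazda and D.\ Zhuk proved that if an $n$-element algebra with operations
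of arity at most $m$ has a cube term, then it has one of dimension $mn^3$.
They asked whether the cubic order is attained. We show that it is not:
dimension $m\binom{n+2}{2}$ always suffices. The same number bounds the least
arity of a near-unanimity term. In both cases the worst possible value
turns out to be asymptotic to $mn^2/2$, as $m$ and $n$ tend to infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For $k\geq 2$, a \emph{cube term of dimension $k$}, or \emph{$k$-cube term},
of an algebra is a term $t$ for which the equation
\[
t(\bs w_1,\dots,\bs w_{2^k-1})=(x,x,\dots,x)
\]
holds componentwise, where the $\bs w_i$ are all the $k$-tuples over
$\{x,y\}$ in which $y$ occurs. Up to reordering variables and adding dummy
ones, a Maltsev term is a $2$-cube term and a $k$-ary near-unanimity term is a
$k$-cube term.

Cube terms characterize the finite algebras with few subpowers \cite{BIM},
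which form one of the basic tractable cases of the constraint satisfaction
problem \cite{IM}. The finite idempotent algebras without a cube term are
described in \cite{MMM}.

M.\ Mar\'oti \cite{Ma} showed that one can decide whether a finite algebra
has a near-unanimity term. The difficulty is that the arity of the term is not
known in advance. Explicit bounds were found later, and they apply to the
dimension of a cube term.

\begin{theorem}\label{known}
Suppose that $\bs A$ has a cube term and has finitely many basic operations,
of arities $m_1,\dots,m_\ell\leq m$.
\begin{enumerate}
\item (Kearnes and Szendrei \cite[Theorem 4.1]{KS})
If $\bs A$ is idempotent and nontrivial, then it has a cube term of dimension
$1+\sum_i(m_i-1)$.
\item (Kazda and Zhuk \cite{KZ})
If $\bs A$ is idempotent and has $n\geq3$ elements, then it has a cube term of
dimension $(m-1)\binom n2+1$. This value is optimal.
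\item (Kazda and Zhuk \cite{KZ})
If $\bs A$ has $n\geq 2$ elements, then it has a cube term of dimension $mn^3$.
\end{enumerate}
\end{theorem}

Clause (2) cannot be used for an arbitrary algebra by passing to its idempotent
reduct, since the reduct need not be generated by $m$-ary operations. The
first open problem in the concluding section of \cite{KZ} asks whether there
are large algebras which require dimension $\Omega(mn^3)$.

We answer this question in the negative. By Theorem \ref{main}, the number
$mn^3$ in (3) can be replaced by $m\binom{n+2}2$; by (2), this is the right
order of growth. In Section \ref{constr} we construct a relation which
obstructs cube terms and is extremal with respect to a certain way of changing
its coordinates. In Section \ref{quadr} we bound the arity of that relation.
Section \ref{expl}, which can be read independently, recalls the matching lower
bound and illustrates what changes without idempotency. Near-unanimity terms
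and the remaining gap are discussed in Section \ref{fur}.

For general universal algebra we refer to \cite{MMT}. A \emph{$k$-edge term}
is a $k{+}1$-ary term $p$ satisfying
\begin{equation}\label{edge}
\begin{aligned}
&p(y,y,x,x,\dots,x)=p(y,x,y,x,\dots,x)=x,\\
&p(x,\dots,x,\underset{i}{y},x,\dots,x)=x\qquad\text{for }4\leq i\leq k+1.
\end{aligned}
\end{equation}
We shall use the following results.

\begin{theorem}[{\cite[Theorems 2.12 and 4.4]{BIM}}]\label{bim}
An algebra has a $k$-cube term if and only if it has a $k$-edge term. For
$k\geq3$, it has a $k$-ary near-unanimity term if and only if it has a
$k$-edge term and generates a congruence distributive variety.
\end{theorem}

A $k$-cube term yields cube terms of all larger dimensions. We identify terms
with their term operations and regard constants as unary operations. The
subuniverse generated by $X$ is $\Sg(X)$, and $[d]=\{1,\dots,d\}$. The tuple
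obtained from $\bs u$ by changing its $i$th entry to $z$ is
$\bs u[i\mapsto z]$. For a term $t$ and a set $X$ we write
\[
\hat t(x)=t(x,\dots,x),\qquad
t[X]=\{t(x_1,\dots,x_k)\mid x_1,\dots,x_k\in X\}.
\]
The \emph{star product} $s*t$ is obtained by substituting for the variables of
$s$ copies of $t$ on pairwise disjoint sets of variables. Thus
$(s*t)[X]=s[t[X]]$ and $\widehat{s*t}=\hat s\hat t$. To \emph{fix} a set
always means to fix it pointwise.

\section{The main construction}\label{constr}

In this section $d\geq3$ and $\bs A$ is a finite algebra which has a
$d{+}1$-cube term but no $d$-cube term. Let $p$ be a $d{+}1$-edge term of
$\bs A$ and put $\mu_0(x,y,z)=p(x,\dots,x,y,z)$. By \eqref{edge},
\begin{equation}\label{mu}
\mu_0(x,x,y)=\mu_0(x,y,x)=x.
\end{equation}

\begin{definition}\label{corner}
Let $\bs B_1,\dots,\bs B_d$ be finite powers of $\bs A$ and let $R$ be a
subuniverse of their product. A \emph{cube} is a pair $\gamma=(\bs a,\bs b)$
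of elements of the product. Its $i$th \emph{side} is the ordered pair
$(a_i,b_i)$, and $a_i$ is the \emph{tail} of that side. We write $P_i$, or
$P_i^\gamma$, for $\{a_i,b_i\}$. For $I\subseteq[d]$, the \emph{vertex}
$\bs a^I$ agrees with $\bs b$ on $I$ and with $\bs a$ elsewhere.

We call $\gamma$ a \emph{corner} of $R$ if $\bs a\notin R$ and $\bs a^I\in R$
for every nonempty $I$. In this case we put
\[
C_i=\{z\in B_i\mid \bs a[i\mapsto z]\in R\},
\]
so that $b_i\in C_i$ and $a_i\notin C_i$.
\end{definition}

Relations with a corner appear in \cite{BIM} and are called \emph{elusive} in
\cite{KZ}.

\begin{observation}\label{obs}
Let $\gamma$ be a corner of $R$, let $t$ be a term and let
$\bs u\in\prod_l t[P_l]$.
\begin{enumerate}
\item If $u_i=\hat t(b_i)$ for some $i$, then $\bs u\in R$.
\item If $\bs u\notin R$, then $(\bs u,\hat t(\bs b))$ is a corner of $R$.
\item If $\bs u\in R$, then $\prod_l s[\{u_l,\hat t(b_l)\}]\subseteq R$ for
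every term $s$.
\end{enumerate}
For (1), notice that $\bs u$ is a value of $t$ at vertices all having $b_i$ in
position $i$. Clause (2) follows from (1). So does (3), since
$\prod_lX_l\subseteq R$ always implies $\prod_ls[X_l]\subseteq R$.
\end{observation}

The second part of the next lemma is an interpolation argument in the style of
Baker and Pixley \cite{BP}.

\begin{lemma}\label{proj}
Let $\gamma$ be a corner of $R$ and let $i\in[d]$.
\begin{enumerate}
\item Suppose that $\bs a^I[i\mapsto y]\in R$ for every nonempty
$I\subseteq[d]\setminus\{i\}$. Then $\mu_0(y,z,z')\in C_i$ for all
$z,z'\in C_i$.
\item If $\bs B_i=\bs A^X$, then there is $x\in X$ such that
$z(x)\neq a_i(x)$ for all $z\in C_i$. Hence, projecting the $i$th factor onto
its component $x$, we get a corner of the image of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may suppose that $i=d$. Apply $p$ to the $d$ tuples
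$\bs a^I[d\mapsto y]$, for $I=\{1,2\},\{1\},\{2\},\dots,\{d-1\}$, followed by
$\bs a[d\mapsto z]$ and $\bs a[d\mapsto z']$. By \eqref{edge} the result is
$\bs a[d\mapsto\mu_0(y,z,z')]$.

(2) If $z,z'\in C_i$, then $\mu_0(a_i,z,z')\in C_i$ by (1). By \eqref{mu},
this element agrees with $a_i$ wherever $z$ or $z'$ does. If no $x$ were as
required, iteration would give $a_i\in C_i$.
\end{proof}

It follows that some subuniverse of $\bs A^d$ has a corner. Indeed, let every
$\bs B_i$ be $\bs A^{A^2}$, let $a_i,b_i$ be the two projections $A^2\to A$,
and let $R$ be generated by the vertices $\bs a^I$ with $I\neq\emptyset$.
Since there is no $d$-cube term, $\bs a\notin R$. Now apply Lemma
\ref{proj}(2) to each factor in turn.

Kazda and Zhuk work with a minimal elusive relation. We shall have to modify
the relation and minimize again, and we need the result to be comparable with
the original. For this purpose we reserve a few coordinates, on which terms are
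allowed to act only through $\hat t$.

\begin{definition}\label{anch}
Let $\gamma=(\bs a,\bs b)$ be a cube in $A^d$ and let $J\subseteq[d]$. Put
$S_J(\gamma)=\bigcup_{j\in J}P_j$. The \emph{$J$-box} of a term $t$ over
$\gamma$ is the set of those $\bs u\in\prod_lt[P_l]$ such that
$u_j=\hat t(a_j)$ for $j\in J$.

We write $(\bs u,\bs v)\leq_J\gamma$ if, for some term $t$, both $\bs u$ and
$\bs v$ belong to $\prod_lt[P_l]$ and
$(u_j,v_j)=(\hat t(a_j),\hat t(b_j))$ for $j\in J$. Star products show that
$\leq_J$ is a quasiorder. A corner $\gamma$ of $R\leq\bs A^d$ is
\emph{$J$-minimal} if $\gamma\leq_J\delta$ for every corner
$\delta\leq_J\gamma$ of $R$.

A triple $(R,\gamma,J)$ is \emph{anchored} if $\gamma$ is a corner of
$R\leq\bs A^d$, $|J|\leq|S_J(\gamma)|$ and, whenever the $J$-box of a term $t$
over $\gamma$ is not contained in $R$, there is a unary term $\sigma$ such that
$\sigma\hat t$ fixes $S_J(\gamma)$.
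\end{definition}

By finiteness there is a $J$-minimal corner below each corner. A corner below
a $J$-minimal one is again $J$-minimal.

\begin{lemma}\label{min}
Let $\gamma$ be a $J$-minimal corner of $R$, and let $\bs u\notin R$ belong to
the $J$-box of $t$ over $\gamma$.
\begin{enumerate}
\item There is a term $s$ such that $\hat s\hat t$ fixes $S_J(\gamma)$ and
$P_l\subseteq s[\{u_l,\hat t(b_l)\}]$ for every $l\in[d]$.
\item If $i\notin J$, $z\in t[P_i]$ and $\bs u[i\mapsto z]\in R$, then
$P_i\subseteq h[\{u_i,z\}]$ for some term $h$.
\end{enumerate}
In particular, $(R,\gamma,J)$ is anchored, provided that
$|J|\leq|S_J(\gamma)|$.
\end{lemma}

\begin{proof}
By Observation \ref{obs}, the cube $(\bs u,\hat t(\bs b))$ is a corner of
$R$, and so is $(\bs u,\hat t(\bs b)[i\mapsto z])$ under the assumptions of
(2). Both lie below $\gamma$, hence both lie above $\gamma$.
\end{proof}

Anchored triples exist, since we can take $J=\emptyset$. Let $N$ be the
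largest value of $|S_J(\gamma)|$ over all anchored triples.

\begin{lemma}\label{sat}
Let $(R,\gamma,J)$ be anchored, with $|S_J(\gamma)|=N$. Then $R$ has a
$J$-minimal corner $\delta\leq_J\gamma$ which has the same sides as $\gamma$
on $J$ and has all its entries in $S_J(\gamma)$.
\end{lemma}

\begin{proof}
Since the triple is anchored, $|S_J(\delta)|=N$ for every corner
$\delta\leq_J\gamma$. Among the $J$-minimal corners
$\delta=(\bs u,\bs v)\leq_J\gamma$, choose one for which the set
$I=\{l\mid u_l,v_l\in S_J(\delta)\}$ is as large as possible. Of course,
$J\subseteq I$. We show that $I=[d]$.

Suppose that $i\notin I$, put $J'=J\cup\{i\}$, and take a $J'$-minimal corner
$\delta'=(\bs w,\bs z)\leq_{J'}\delta$, the inequality being witnessed by a
term $t$. Then $\delta'\leq_J\gamma$, so the set
$S_J(\delta')=\hat t(S_J(\delta))$ has $N$ elements. It contains both
$w_i=\hat t(u_i)$ and $z_i=\hat t(v_i)$. Otherwise
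$|S_{J'}(\delta')|\geq N+1\geq|J'|$, and $(R,\delta',J')$ would be anchored by
Lemma \ref{min}, against the choice of $N$.

Let $w'_l=\hat t(u_l)$ for $l\in I$ and $w'_l=w_l$ otherwise. Let $s$ be given
by Lemma \ref{min}(1), applied to $\delta$, $J$ and $\bs w$. Then
$u_l\in s[\{w'_l,\hat t(v_l)\}]$ for every $l$; for $l\in I$ this holds since
$\hat s\hat t$ fixes $S_J(\delta)$. As $\bs u\notin R$, Observation
\ref{obs}(3) gives $\bs w'\notin R$. Hence $(\bs w',\hat t(\bs v))$ is a corner
below $\delta$, and its sides on $I\cup\{i\}$ lie in $\hat t(S_J(\delta))$.
This contradicts the choice of $\delta$.

Thus $I=[d]$. Let $f$ witness $\delta\leq_J\gamma$, and choose $\sigma$ such
that $\sigma\hat f$ fixes $S_J(\gamma)$. Then $\hat f\sigma$ fixes all the
entries of $\delta$, hence $\sigma(\bs u)\notin R$. The corner
$(\sigma(\bs u),\sigma(\bs v))\leq_J\delta$ is as required.
\end{proof}

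\begin{notation}\label{nota}
Choose an anchored triple attaining $N$. From now on we keep its set $J$, its
sides on $J$ and the set $S$ of their entries unchanged. A pair $(R,\gamma)$ is
\emph{normal} if $\gamma$ is a $J$-minimal corner of $R\leq\bs A^d$ which has
the prescribed sides on $J$ and has all its entries in $S$. Normal pairs exist
by Lemma \ref{sat}, and each gives an anchored triple by Lemma \ref{min}.

We next localize, as is customary in tame congruence theory \cite{HM}. Among
the unary terms fixing $S$, let $e$ have a range $U$ of least size. Passing to
a power, we may suppose that $e$ fixes $U$. A \emph{$U$-term} is a term $t$
such that $t[A]\subseteq U$ and $\hat t$ fixes $U$. For $X\subseteq U$, let
$\langle X\rangle$ be the closure of $X$ under the $U$-terms. Then
\begin{equation}\label{loc}
t[X]\cap S\subseteq\langle X\rangle,
\qquad\text{whenever $X\subseteq U$ and $\hat t$ fixes $S$.}
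\end{equation}
Indeed, $e\hat te$ fixes $S$, so $e\hat t$ permutes $U$ by the choice of $e$.
If this permutation has order $r$, then $(e\hat t)^{r-1}et$ is a $U$-term
which agrees with $t$ wherever $t$ takes a value in $S$.

Since $X\subseteq t[X]$ for every $U$-term $t$ and every $X\subseteq U$, a star
product of sufficiently many $U$-terms is a $U$-term $t_0$ such that
\[
t_0[X]=\langle X\rangle\qquad\text{for every }X\subseteq U.
\]
We also need the $U$-terms $\mu=e\mu_0$ and $x+y=\mu(x,y,y)$. Finally, for a
normal pair, put
\[
D_i=\Sg(P_i),\qquad E_i=\langle P_i\rangle,\qquad H_i=E_i\cap C_i.
\]
The set $H_i$ is closed under $U$-terms, contains $b_i$ and does not contain
$a_i$.
\end{notation}

\begin{lemma}\label{heads}
Let $(R,\gamma)$ be normal and let $i\in[d]$.
\begin{enumerate}
\item If $\bs w\in\prod_lE_l$ and $w_i\in H_i$, then $\bs w\in R$.
\item If $i\notin J$, $y\in E_i\setminus H_i$ and $z\in H_i$, then
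$\langle y,z\rangle=E_i$.
\item If $y\in E_i$ and $z\in H_i$, then $y+z\in H_i$ and $z+y\in H_i$.
\item If $z\in H_i$, then the map $v\mapsto\mu(a_i,z,v)$ fixes $a_i$, sends
$D_i$ into $E_i$, and sends $D_i\cap C_i$ into $H_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Observation \ref{obs}(1) for $t_0$, and since $w_i\in C_i$, we have
$\bs a^I[i\mapsto w_i]\in R$ for every $I$. These tuples form a product set.
Apply $t_0$ to it.

(2) By (1), $(\bs a[i\mapsto y],\bs b[i\mapsto z])$ is a corner, and $t_0$
witnesses that it lies below $\gamma$. By minimality
$P_i\subseteq t[\{y,z\}]$ for some $t$ such that $\hat t$ fixes $S$. Now use
\eqref{loc}.

(3) Since $e$ fixes the entries of $\bs a$, we have $e(C_i)\subseteq C_i$.
Hence $y+z\in H_i$, by (1) and Lemma \ref{proj}(1). For distinct
$l,l'\neq i$, equation \eqref{mu} gives
\[
\bs a[i\mapsto z+y]=
\mu\big(\bs a[i\mapsto z],\ \bs a^{\{l\}}[i\mapsto y],\
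\bs a^{\{l'\}}[i\mapsto y]\big),
\]
and this tuple belongs to $R$ by (1).

(4) The map fixes $a_i$ by \eqref{mu}. Write $z=s(a_i,b_i)$ and
$v=t(a_i,b_i)$, with $s$ a $U$-term and $t$ arbitrary. By \eqref{mu},
$\mu(x,s(x,y),t(x,y))$ is a $U$-term, so $\mu(a_i,z,v)\in E_i$. The last
assertion follows from Lemma \ref{proj}(1).
\end{proof}

We now describe the way in which a coordinate will be changed.

\begin{definition}\label{linkdef}
Let $(R,\gamma)$ be normal, $i\notin J$, and let $X$ be a finite nonempty set.
For $\lambda\leq\bs A^X\times\bs D_i$ write
$\lambda(x)=\{z\mid(x,z)\in\lambda\}$. A \emph{link at $i$} is a triple
$(\lambda,x,x')$, with $x,x'\in U^X$, such that
\[
a_i\in\lambda(x),\qquad\lambda(x)\cap H_i=\emptyset,\qquad
\lambda(x')\cap H_i\neq\emptyset.
\]
The link is \emph{simple} if $|X|=1$, in which case we identify $\bs A^X$ with
$\bs A$. To a link we associate the cube
$\gamma^*=(\bs a[i\mapsto x],\bs b[i\mapsto x'])$ and the subuniverse
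\[
R^*=\{\bs w\mid\bs w[i\mapsto z]\in R\text{ for some }z\in\lambda(w_i)\}.
\]
\end{definition}

\begin{lemma}\label{link}
For every link, $\gamma^*$ is a corner of $R^*$. If the link is simple, then
$(R^*,\gamma^*,J)$ is anchored.
\end{lemma}

\begin{proof}
Choose $z_0\in\lambda(x')\cap H_i$. If $z\in\lambda(x)\cap C_i$, then
$\mu(a_i,z_0,z)$ belongs to $\lambda(\mu(x,x',x))=\lambda(x)$, and it belongs
to $H_i$ by Lemma \ref{heads}(4). This is impossible, hence
$\bs a[i\mapsto x]\notin R^*$. The other vertices of $\gamma^*$ are in $R^*$
by Lemma \ref{heads}(1), using $a_i$ as a witness for $x$ and $z_0$ as a
witness for $x'$.

Suppose that the link is simple and that $\bs u\notin R^*$ lies in the $J$-box
of $t$ over $\gamma^*$. Replacing $x,x'$ by $a_i,z_0$ in an expression for
$u_i$, we get some $z\in\lambda(u_i)\cap t[E_i]$. Then $\bs u[i\mapsto z]$ is
not in $R$ and lies in the $J$-box of $t*t_0$ over $\gamma$. Since
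$(R,\gamma,J)$ is anchored and $\hat t_0$ fixes $S$, some $\sigma\hat t$ fixes
$S$.
\end{proof}

\begin{definition}\label{extr}
For $R\leq\bs A^d$ and a cube $\gamma$ with entries in $U$, let
$L_l(R,\gamma)$ be the set of unary term operations $\tau$ such that
\[
\bs w[l\mapsto\tau(w_l)]\in R\qquad\text{for every }
\bs w\in\langle P_1^\gamma\rangle\times\dots\times\langle P_d^\gamma\rangle.
\]
Choose an injective function $\omega\colon S^2\to\mathbb N$ such that
$|\langle a,b\rangle|<|\langle a',b'\rangle|$ implies
$\omega(a,b)<\omega(a',b')$. A normal pair is \emph{extremal} if
\begin{equation}\label{pot}
\Big(-\sum_{l\notin J}|L_l(R,\gamma)|,\quad\sum_{l\notin J}|D_l|,\quad
\sum_{l\notin J}|E_l|,\quad\sum_{l\notin J}\omega(a_l,b_l)\Big)
\end{equation}
is lexicographically least among all normal pairs.
\end{definition}

\begin{lemma}\label{trans}
Let $(R,\gamma)$ be extremal and let $(\lambda,x,x')$ be a simple link at $i$.
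\begin{enumerate}
\item If $\tau$ is a unary term such that $\lambda(\tau(y))$ meets $H_i$ for
every $y\in\langle x,x'\rangle$, then $\tau(a_i)\in C_i$.
\item $|\Sg(x,x')|\geq|D_i|$.
\item If $x,x'\in S$ and $\Sg(x,x')=D_i$, then
$\omega(x,x')\geq\omega(a_i,b_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas \ref{link} and \ref{sat} there is $\delta\leq_J\gamma^*$ such that
$(R^*,\delta)$ is normal. The two cubes have the same sides on $J$, so $\hat t$
fixes $S$ for any term $t$ witnessing the inequality. By \eqref{loc},
\begin{equation}\label{incl}
P_l^\delta\subseteq\langle P_l^{\gamma^*}\rangle\qquad\text{for every }l.
\end{equation}
We check that
\begin{equation}\label{LL}
L_l(R,\gamma)\subseteq L_l(R^*,\gamma^*)\subseteq L_l(R^*,\delta).
\end{equation}
The second inclusion follows from \eqref{incl}. For the first, let
$\tau\in L_l(R,\gamma)$ and let
$\bs w\in\prod_k\langle P_k^{\gamma^*}\rangle$. Write $w_i=s(x,x')$ with $s$ a
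$U$-term, choose $z_0\in\lambda(x')\cap H_i$, and put $z=s(a_i,z_0)$. Then
$z\in E_i\cap\lambda(w_i)$. For $\bs w'=\bs w[i\mapsto z]$ we therefore have
$\bs w'[l\mapsto\tau(w'_l)]\in R$. It follows that
$\bs w[l\mapsto\tau(w_l)]\in R^*$, with witness $z$ if $l\neq i$ and with
witness $\tau(z)$ if $l=i$.

By extremality, equality holds in \eqref{LL} for every $l\notin J$. In
particular, the first entry of \eqref{pot} is the same for $(R,\gamma)$ and
$(R^*,\delta)$.

(1) By Lemma \ref{heads}(1), $\tau\in L_i(R^*,\gamma^*)$. Hence
$\tau\in L_i(R,\gamma)$, and we take $\bs w=\bs a$ in Definition \ref{extr}.

(2) Otherwise, by \eqref{incl}, the second entry of \eqref{pot} would be
smaller for $(R^*,\delta)$ than for $(R,\gamma)$.

(3) Suppose that $\omega(x,x')<\omega(a_i,b_i)$, so that
$|\langle x,x'\rangle|\leq|E_i|$. By \eqref{incl} and extremality, the second
entries of \eqref{pot} agree, and then
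\[
\sum_{l\notin J}|E_l|\leq\sum_{l\notin J}|\langle P_l^\delta\rangle|
\leq\sum_{l\notin J}|\langle P_l^{\gamma^*}\rangle|\leq\sum_{l\notin J}|E_l|.
\]
Thus $\langle P_l^\delta\rangle=\langle P_l^{\gamma^*}\rangle$ for every $l$,
and $t_0$ witnesses $\gamma^*\leq_J\delta$. Hence $\gamma^*$ is $J$-minimal and
$(R^*,\gamma^*)$ is normal. Compared with $(R,\gamma)$, it has the same first
three entries in \eqref{pot} and a smaller fourth one, a contradiction.
\end{proof}

\section{Quadratic dimension suffices}\label{quadr}

\begin{theorem}\label{main}
Let $m\geq2$ and let $\bs A$ be an $n$-element algebra whose basic operations
have arity at most $m$. If $\bs A$ has a cube term, then it has a cube term of
dimension $m\binom{n+2}{2}$.
\end{theorem}

\begin{proof}
There is nothing to prove if $\bs A$ has a $3$-cube term. Otherwise, let $d+1$
be the least dimension of a cube term, so that Section \ref{constr} applies.
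Choose an extremal pair $(R,\gamma)$. A side of $\gamma$ is called
\emph{free} if it occurs at some coordinate outside $J$; equal ordered pairs
count as one side.

Since $|J|\leq n$, we have to count the occurrences of the free sides. In the
first step we attach to each free side a set whose size controls the number of
its occurrences. In the second step we show that few free sides can be alike in
a congruence theoretic sense. In the third step we use this to bound the total
size of the attached sets.

\smallskip

\emph{First step.} The use of minimality and of the sets of entries of tuples
in this step adapts the method by which Theorem \ref{known}(3) is proved in
\cite{KZ}. Properties (a)--(c) below will allow us to compare different sides.

\begin{claim}\label{work}
Suppose that the side $(a,b)$ occurs exactly $r\geq1$ times outside $J$, and
put $P=\{a,b\}$. There are a term $t$ and a nonempty set $W\subseteq t[P]$ such
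that $r\leq m|W|-1$ and, if $|W|\geq2$, the following hold.
\begin{enumerate}
\item[(a)] There is a unary term $\sigma$ such that $\sigma\hat t$ fixes $S$.
\item[(b)] For distinct $c,c'\in W$ there is a term $h$ with
$P\subseteq h[\{c,c'\}]$.
\item[(c)] For $c\in W$ there are a unary term $\tau$ fixing $\hat t(S)$ and a
term $h$ with $P\subseteq h[\{c,\tau(c)\}]$. In particular,
$\Sg(c)=\Sg(a,b)$.
\end{enumerate}
\end{claim}

Let $B$ be the set of the $r$ coordinates in question. For a term $t$ and
$\bs v\in t[P]^B$, let $\bs v_t\in A^d$ agree with $\bs v$ on $B$ and with
$\hat t(\bs a)$ outside $B$. It lies in the $J$-box of $t$. The
\emph{content} of a tuple is the set of its entries. For
$\bs v,\bs v'\in t[P]^B$ we have
\begin{equation}\label{mono}
\text{if $\bs v_t\in R$ and the content of $\bs v'$ includes that of $\bs v$,
then $\bs v'_t\in R$.}
\end{equation}
Otherwise, apply Lemma \ref{min}(1) to $\bs v'_t$. We get a term $s$ such that
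$a\in s[\{c,\hat t(b)\}]$ for every entry $c$ of $\bs v'$, and
$a_l\in s[\{\hat t(a_l),\hat t(b_l)\}]$ for $l\notin B$. Observation
\ref{obs}(3) for $\bs v_t$ then gives $\bs a\in R$, a contradiction.

Call a set \emph{critical for $t$} if it is minimal among the contents of the
tuples $\bs v\in t[P]^B$ with $\bs v_t\in R$. For example, $\{\hat t(b)\}$ is
critical. Choose $t$ and a set $W$ critical for $t$ so that $k=|W|$ is as large
as possible.

Suppose that $mk\leq r$. Let $\bs a'$ be the restriction of $\bs a$ to
$[d]\setminus B$. Let $Q$ consist of all the pairs $(\hat s(\bs a'),\bs w)$,
where $s$ is a term, $\bs w\in s[P]^{d+1}$, and the content of $\bs w$ includes
a set critical for $s$. Then $Q$ is a subuniverse. Indeed, given at most $m$
members of $Q$, we can choose $r$ of the $d+1$ positions so that each member
displays its critical set within the chosen positions. Identify these positions
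with $B$. By \eqref{mono}, the restricted tuples belong to $R$, hence so does
their image under a basic operation $g$. This image has the form $\bs v_s$,
where $s$ is obtained by applying $g$ to the witnessing terms, written on
disjoint sets of variables. So the content of $\bs v$ includes a set critical
for $s$, as needed.

Taking for $s$ a variable, we see that $(\bs a',\bs w)\in Q$ whenever
$\bs w\in P^{d+1}$ has an entry $b$. A $d{+}1$-cube term now gives
$(\bs a',(a,\dots,a))\in Q$, whence $\bs a\in R$. This contradiction shows that
$r\leq mk-1$.

Now let $k\geq2$ and take distinct $c,c'\in W$. Choose $\bs v\in W^B$ with
content $W$ in which $c$ occurs only once, say at position $i$. Then
$\bs v_t\in R$ by \eqref{mono}, while $\bs u=\bs v_t[i\mapsto c']$ is not in
$R$, since $W$ is critical. Lemma \ref{min}(2) gives (b). Let $s$ be given by
Lemma \ref{min}(1) for $\bs u$; then $\sigma=\hat s$ gives (a).

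For (c), put $f=t*s$ and $\tau=\hat f$. Then $\tau$ fixes $\hat t(S)$, and
\[
t[P_l]\subseteq f[\{u_l,\hat t(b_l)\}]\subseteq(f*t)[P_l]
\qquad\text{for every }l.
\]
The tuple $\bs c=(c,\dots,c)_t$ is not in $R$. On the other hand, $\bs v_t$
agrees with $\bs u$ outside $i$ and has $c$ at $i$, so
$\bs c[i\mapsto\tau(c)]\in R$ by Observation \ref{obs}(3), applied to
$\bs v_t$ and $f$. Both $\bs c$ and $\bs c[i\mapsto\tau(c)]$ lie in the
$J$-box of $f*t$. Hence Lemma \ref{min}(2) gives (c), and Claim \ref{work} is
proved.

\smallskip

\emph{Second step.} Let $\bs D$ be a subalgebra of $\bs A$, let $\alpha$ be a
congruence of $\bs D$, and denote images in $\bs D/\alpha$ by bars. Consider a
coordinate $i\notin J$ such that $D_i=D$ and $\bar a_i\neq\bar b_i$. By Lemma
\ref{heads}(2), and since $U$-terms are idempotent on $U$,
\begin{equation}\label{sep}
\text{no element of $H_i$ is $\alpha$-related to an element of
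$E_i\setminus H_i$.}
\end{equation}
Moreover, any element of $\bar H_i$ and any element of
$\bar E_i\setminus\bar H_i$ together generate $\bar E_i$ under $U$-terms. If
$j$ is another coordinate of the same kind, then
\begin{equation}\label{same}
\bar E_i=\bar E_j\quad\text{implies}\quad\bar H_i=\bar H_j.
\end{equation}
Indeed, $\bar b_i+\bar b_j\in\bar H_i\cap\bar H_j$ by Lemma \ref{heads}(3). If
$\bar H_j$ also had an element outside $\bar H_i$, it would be the whole of
$\bar E_i=\bar E_j$, against \eqref{sep}. The other inclusion is symmetric.

Taking for $\alpha$ the identity relation in \eqref{same}, we get that
\begin{equation}\label{anti}
\text{$(a,b)$ and $(b,a)$ are never both free sides.}
\end{equation}

\begin{claim}\label{two}
Suppose that $\beta$ covers $\alpha$ in the congruence lattice of $\bs D$.
Among the free sides which generate $D$ and belong to $\beta\setminus\alpha$,
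at most two have their tails in any given $\alpha$-class. If there are two,
then each of their tails generates $D$.
\end{claim}

Let $i,j\notin J$ carry such sides, with $\bar a_i=\bar a_j=\bar a$. Let
$\psi$ be the polynomial $v\mapsto\mu(a_i,b_i,v)$ of $\bs D$; its properties
are listed in Lemma \ref{heads}(4). We first construct a term $f$, with values
in $U$, such that
\begin{equation}\label{both}
\bar E_i\cup\bar E_j\subseteq\overline{f[P_j]}.
\end{equation}

The relation $T=\bigcup_tt[P_j]^2$ is the subuniverse of $\bs D^2$ generated by
$P_j^2$. It is reflexive and symmetric, so the transitive closure of
$\alpha\cup T$ is the congruence generated by $\alpha$ and $(a_j,b_j)$, namely
$\beta$. Take a path from $a_i$ to $b_i$ with steps in $\alpha\cup T$. Its
image under $\psi$ is a path of the same kind, lies in $E_i$, and leads from
$a_i$ into $H_i$. Some step $(y,z)$ goes from $E_i\setminus H_i$ to $H_i$. By
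\eqref{sep} it belongs to $T$, and $P_i\subseteq t_0[\{y,z\}]$ by Lemma
\ref{heads}(2). Hence $P_i\subseteq h[P_j]$ for some term $h$.

Let $f_1$ be the term $x+h$, where $x$ is a new variable. Then
$\overline{f_1[P_j]}$ contains $\bar a+\bar a=\bar a$, as well as
$\bar a+\bar b_i\in\bar H_i$ and $\bar b_j+\bar a\in\bar H_j$. So
$f=t_0*f_1$ satisfies \eqref{both}.

\begin{subclaim}
Suppose that $\bar E_j\cap\bar H_i=\emptyset$. Then $\hat t(a_i)\in C_i$ for
every term $t$ such that $\overline{t[P_j]}$ meets $\bar H_i$. Moreover,
$\Sg(a_i)=D$.
\end{subclaim}

Consider the subuniverse
\[
\Lambda=\{(\hat t|_U,z)\mid t\text{ a term},\ z\in D,\
\bar z\in\overline{t[P_j]}\}
\]
of $\bs A^U\times\bs D$ and, for $x\in U$, its projection
$\lambda_x=\{(\tau(x),z)\mid(\tau,z)\in\Lambda\}$. Clearly
$a_i\in\Lambda(\mathrm{id}_U)$, and $b_i\in\Lambda(\hat f|_U)$ by
\eqref{both}. Suppose that $z\in\Lambda(\mathrm{id}_U)\cap H_i$, as witnessed
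by $t$. Then $et$ is a $U$-term and $e(z)=z$, hence $\bar z\in\bar E_j$,
contrary to the assumption. Thus $(\Lambda,\mathrm{id}_U,\hat f|_U)$ is a link
at $i$.

By Lemmas \ref{link} and \ref{proj}(2), there is $x\in U$ such that
$\tau(x)\neq x$ whenever $\Lambda(\tau)$ meets $C_i$. Therefore
$(\lambda_x,x,\hat f(x))$ is a simple link at $i$. Both $\lambda_x(x)$ and
$\lambda_x(\hat f(x))$ include $P_j$, the latter by \eqref{both}. Hence
$P_j\subseteq\lambda_x(y)$ for every $y\in\langle x,\hat f(x)\rangle$, and
consequently $t[P_j]\subseteq\lambda_x(\hat t(y))$ for every term $t$. The last
set is a union of $\alpha$-classes, so it meets $H_i$ if $\overline{t[P_j]}$
meets $\bar H_i$. Now Lemma \ref{trans}(1) gives the first assertion.

Since $a_i\notin C_i$, the first assertion shows that $\lambda_{a_i}(a_i)$ does
not meet $H_i$. So $(\lambda_{a_i},a_i,\hat f(a_i))$ is a simple link at $i$,
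too. By Lemma \ref{trans}(2), the subuniverse
$\Sg(a_i)=\Sg(a_i,\hat f(a_i))$ has at least $|D|$ elements. The subclaim is
proved.

To finish the proof of Claim \ref{two}, let $\rho_j$ be the subuniverse of
$(\bs D/\alpha)^2$ generated by $(\bar a,\bar a)$ and $(\bar a,\bar b_j)$, that
is,
\[
\rho_j=\{(\hat t(\bar a),\bar z)\mid t\text{ a term},\ z\in t[P_j]\},
\]
and define $\rho_i$ in the same way. There are two cases.

(I) $\bar E_j$ meets $\bar H_i$. Then $\bar E_i\subseteq\bar E_j$, since
$\bar a\in\bar E_j$. So $\bar b_i=s(\bar a,\bar b_j)$ for some $U$-term $s$,
and $\rho_i\subseteq\rho_j$.

(II) $\bar E_j$ does not meet $\bar H_i$. If $(\bar a,\bar b_i)\in\rho_j$, the
subclaim gives an element of $D\cap C_i$ which is $\alpha$-related to $a_i$,
and its image under $\psi$ contradicts \eqref{sep}. Hence $\rho_i\neq\rho_j$.
By the subclaim again, $\rho_j$ is reflexive and $c=\hat f(a_i)\in C_i$. We
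have $(\bar c,\bar a)\in\rho_j$ by \eqref{both}, so
$(\overline{\psi(c)},\bar a)\in\rho_j$ by reflexivity. Since $\psi(c)\in H_i$,
there is a $U$-term $s$ with $b_i=s(a_i,\psi(c))$. Therefore
$(\bar b_i,\bar a)\in\rho_j$, and $\rho_i\subseteq\rho_j^{-1}$.

In both cases $|\rho_i|\leq|\rho_j|$, hence $|\rho_i|=|\rho_j|$ by symmetry.
So $\rho_i=\rho_j$ in case (I), while $\rho_i=\rho_j^{-1}\neq\rho_j$ and
$\Sg(a_i)=D$ in case (II). It remains to see that $\rho_i=\rho_j$ forces the
two sides to be equal. If $\rho_i=\rho_j$, then case (I) holds in both
directions. Thus $\bar E_i=\bar E_j$, and $\bar H_i=\bar H_j$ by
\eqref{same}. Together with \eqref{sep}, this shows that $(\alpha,a_j,b_j)$ is
a simple link at $i$. By Lemma \ref{trans}(3),
$\omega(a_j,b_j)\geq\omega(a_i,b_i)$. The opposite inequality holds by
symmetry, and $\omega$ is injective. Claim \ref{two} is proved.

\smallskip

\emph{Third step.} For every free side $\pi$ choose a term and a set as in
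Claim \ref{work}, and let $k_\pi$ be the size of the set. We shall prove that
\begin{equation}\label{sum}
\sum_\pi k_\pi\leq\binom n2+\frac{3n}2.
\end{equation}

Partition $A$ into \emph{classes}, two elements being in the same class if they
generate the same subuniverse. Consider a class $G$ and the subuniverse $D$
generated by any of its elements. Put
\[
X=G\cap S,\qquad x=|X|,\qquad y=|G\setminus S|.
\]
Choose a maximal chain $0=\alpha_0<\alpha_1<\dots<\alpha_\ell=1$ of congruences
of $\bs D$. For $Y\subseteq D$ and $1\leq l\leq\ell$, let $r_l(Y)$ be the
number of $\alpha_{l-1}$-classes meeting $Y$ minus the number of
$\alpha_l$-classes meeting $Y$. Adding an element to $Y$ never decreases
$r_l(Y)$, and $\sum_lr_l(Y)=|Y|-1$ for nonempty $Y$. Hence the numbers
$\varepsilon_l=r_l(G)-r_l(X)$ satisfy
\begin{equation}\label{eps}
\varepsilon_l\geq0,\qquad\sum_l\varepsilon_l\leq y.
\end{equation}

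A free side $\pi=(a,b)$ generating $D$ belongs to
$\alpha_l\setminus\alpha_{l-1}$ for exactly one $l$, which we call its
\emph{level}. If $k_\pi\geq2$, then
\begin{equation}\label{keps}
k_\pi-1\leq\varepsilon_l,\qquad\text{and even }
k_\pi\leq\varepsilon_l\text{ if }a\in X.
\end{equation}
To see this, let $t$ and $W$ be attached to $\pi$. By Claim \ref{work}(a),
$\hat t$ maps $X$ into $G$, and on $X$ it preserves and reflects every
congruence of $\bs D$. So $r_l(\hat t(X))=r_l(X)$. By (c), $W\subseteq G$. By
(b), distinct elements of $W$ are not $\alpha_{l-1}$-related. Nor is any
$c\in W$ related by $\alpha_{l-1}$ to an element $v$ of $\hat t(X)$: the term
$\tau$ in (c) fixes $v$, so we would get $c\mathrel{\alpha_{l-1}}\tau(c)$ and
then $a\mathrel{\alpha_{l-1}}b$. Finally, $W\cup\{\hat t(a)\}$ lies in a single
$\alpha_l$-class. Thus adding $W$ to $\hat t(X)$ contributes $k_\pi$ new
$\alpha_{l-1}$-classes and at most one new $\alpha_l$-class, none if $a\in X$.
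This proves \eqref{keps}.

By Claim \ref{two}, among the free sides generating $D$, each element of
$S\setminus G$ is the tail of at most one side of each level, and each element
of $X$ is the tail of at most two. By \eqref{eps} and \eqref{keps},
\begin{equation}\label{heavy}
\sum_{\pi\text{ generates }D}(k_\pi-1)\leq
|S\setminus G|\,|G\setminus S|+2x\max\{y-1,0\}.
\end{equation}

Next, let $q_G$ be the number of free sides with both entries in $X$. By
\eqref{anti}, $q_G\leq\binom x2$. Each of these sides generates $D$. If it has
level $l$, then the $\alpha_{l-1}$-class of its tail shares its
$\alpha_l$-class with another $\alpha_{l-1}$-class meeting $X$. At most
$2r_l(X)$ of the $\alpha_{l-1}$-classes meeting $X$ have this property. Hence
Claim \ref{two} gives $q_G\leq4(x-1)$ for $x\geq1$. It follows that
\begin{equation}\label{inside}
q_G+2x\max\{y-1,0\}\leq\binom{|G|}2+\frac{3|G|}2.
\end{equation}
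Indeed, this is clear if $x=0$ or $y\leq1$, and otherwise the left-hand side is
at most $2x(y+1)-4\leq\frac12(|G|+1)^2-4$.

We now sum over all classes. By Claim \ref{work}(c), every side with
$k_\pi\geq2$ is counted in \eqref{heavy} for some $G$. Let $q_0$ be the number
of free sides whose entries lie in different classes. Among the two-element
subsets of $A$ meeting two different classes, at least $q_0$ are contained in
$S$, by \eqref{anti}, and exactly $\sum_G|S\setminus G|\,|G\setminus S|$ have
just one element in $S$. Therefore
\[
q_0+\sum_G|S\setminus G|\,|G\setminus S|\leq\binom n2-\sum_G\binom{|G|}2.
\]
Since $\sum_\pi k_\pi=q_0+\sum_Gq_G+\sum_\pi(k_\pi-1)$, this inequality,
\eqref{heavy} and \eqref{inside} give \eqref{sum}.

By Claim \ref{work}, \eqref{sum} and $m\geq2$, we conclude that
\[
d\leq|J|+\sum_\pi(mk_\pi-1)\leq n+m\Big(\frac{n^2}2+n\Big)
<m\binom{n+2}2.\qedhere
\]
\end{proof}

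\section{Explicit examples}\label{expl}

The following lower bound is known: it is the optimality statement in Theorem
\ref{known}(2), due to Kazda and Zhuk \cite{KZ}. Compare also
\cite[Example 4.4]{KS}. We include a short proof, which shows that the algebras
can be taken to have a near-unanimity term.

\begin{proposition}\label{lower}
For $n\geq3$ and $m\geq2$ there is an $n$-element algebra with $m$-ary basic
operations which has a near-unanimity term but no cube term of dimension
$(m-1)\binom n2$.
\end{proposition}

\begin{proof}
Let $A$ be an $n$-element chain. For $a<b$, let $f_{ab}$ be the $m$-ary
operation given by the lattice term $\bigvee_{i<j}(x_i\wedge x_j)$ on
$\{a,b\}^m$, and by $\bigvee_ix_i$ elsewhere. Let $\bs A$ have these basic
operations. Every subset of $A$ is a subuniverse.

Let $R$ be obtained from $\prod_{a<b}\{a,b\}^{m-1}$ by removing its least
element $\bs o$. Suppose that $f_{ab}(\bs r_1,\dots,\bs r_m)=\bs o$ with all
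$\bs r_i$ in $R$. On the factors other than $\{a,b\}$ the operation is the
join, so every $\bs r_i$ agrees with $\bs o$ there. Hence every $\bs r_i$ has
the entry $b$ in one of the $m-1$ remaining positions. Two of them have it in
the same position, and the value of $f_{ab}$ in that position is $b$, a
contradiction. So $R$ is a subuniverse, and there is no cube term of dimension
$(m-1)\binom n2$.

On each set $\{a,b\}$ some term is a near-unanimity operation. If $m\geq3$,
take $f_{ab}$. If $m=2$, then $f_{ab}$ is the meet on $\{a,b\}$ and any other
basic operation is the join, so there is a majority term. A star product of
idempotent operations on a set is a near-unanimity operation as soon as one of
the factors is. Hence the star product of the terms just found is a
near-unanimity term of $\bs A$.
\end{proof}

In the above relation each side occurs $m-1$ times. Without idempotency a
single side can occur about $mn$ times, even in a corner of the largest
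possible length. For this reason the sides had to be counted jointly in the
proof of Theorem \ref{main}.

\begin{example}\label{ex}
Let $2\leq k\leq m$. Let $A\subseteq\{0,1\}^k$ consist of the constant vectors
$\bs 0$, $\bs 1$ and the $k$ unit vectors, so that $n=k+2$. Consider the
following operations.
\begin{itemize}
\item For $1\leq l\leq k$, $e_l(\bs x)$ is the constant vector whose value is
the $l$th bit of $\bs x$.
\item $g(\bs x_1,\dots,\bs x_k)$ is the vector whose $l$th bit is the $l$th bit
of $\bs x_l$, for each $l$, if this vector belongs to $A$, and is $\bs 1$
otherwise.
\item $f(\bs x_1,\dots,\bs x_m)$ is $\bs 1$ if at least two of the $km$ bits of
the arguments are $1$, and is $\bs 0$ otherwise.
\end{itemize}
On $\{\bs 0,\bs 1\}$ the term $t=f*g$ is a $km$-ary near-unanimity operation.
So $g(t_1,\dots,t_k)$, where $t_l=t(e_l(x_1),\dots,e_l(x_{km}))$, is a
$km$-ary near-unanimity term of the resulting algebra.

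Let $R\subseteq A^{km-1}$ consist of the tuples in which, for every $l$, some
entry has its $l$th bit equal to $1$. Clearly $R$ is preserved by the $e_l$ and
by $g$, and it is preserved by $f$ by the pigeonhole principle. It has a corner
all of whose $m(n-2)-1$ sides are equal to $(\bs 0,\bs 1)$. A tuple without
the entry $\bs 1$ belongs to $R$ exactly when it contains all the unit vectors.
These play the role of the set $W$ in Claim \ref{work}.
\end{example}

\section{Further remarks}\label{fur}

Every variety with a near-unanimity term is congruence distributive, by a
theorem of Mitschke \cite{Mi}. Hence Theorems \ref{bim} and \ref{main} have the
following consequence.

\begin{corollary}\label{nu}
Let $m\geq2$. If an $n$-element algebra with basic operations of arity at most
$m$ has a near-unanimity term, then it has one of arity $m\binom{n+2}2$.
\end{corollary}

Among the $n$-element algebras with basic operations of arity at most $m$,
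consider those with a cube term, and let $\kappa(n,m)$ be the largest value
taken by the least dimension of such a term. Define $\nu(n,m)$ in the same way
for the arity of near-unanimity terms.

\begin{corollary}\label{asym}
For $n\geq3$ and $m\geq2$,
\[
(m-1)\binom n2+1\leq\nu(n,m)\leq\kappa(n,m)\leq m\binom{n+2}2.
\]
Thus $\nu(n,m)$ and $\kappa(n,m)$ are $\Theta(mn^2)$, with absolute constants,
and both are asymptotic to $mn^2/2$ as $\min\{m,n\}\to\infty$.
\end{corollary}

\begin{proof}
The outer inequalities are Proposition \ref{lower} and Theorem \ref{main}. The
middle one follows from Theorem \ref{bim} and \cite{Mi}.
\end{proof}

\begin{remark}\label{rigid}
Suppose that $n\geq2$ and that distinct elements of $\bs A$ generate distinct
subuniverses, a condition weaker than idempotency. Then $k_\pi=1$ for every
free side, by Claim \ref{work}(c). By \eqref{anti}, the dimension in Theorem
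\ref{main} can then be lowered to $(m-1)\binom n2+n+1$.
\end{remark}

Corollary \ref{asym} determines the order of growth but not the exact values.
For fixed $m$, the ratio of its two bounds tends to $m/(m-1)$ as $n\to\infty$.
We know of no algebra with at least three elements which exceeds the idempotent
bound.

\begin{problem}
Is $\kappa(n,m)=(m-1)\binom n2+1$ for all $n\geq3$ and $m\geq2$?
\end{problem}

\end{document}
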